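\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{rema}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newtheorem{question}[theo]{Question}

\title{On traces of $2$-forms and the fibering genus of hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voisin's lower bound for the genus of a rational fibration of a
hyper-K\"ahler manifold into curves. It consists mainly in summing the symplectic form over
the Weierstrass points of a fiber, and it needs no assumption on the Mumford-Tate group or
on the second Betti number. In the last section, the same method is shown to give the bound
$2n-1$ in dimension $2n$.
\end{abstract}

\section{Introduction}

In \cite{voisin}, Voisin attached to a complex projective variety $X$ its \emph{fibering
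genus} ${\rm fibgen}(X)$. One considers all dominant rational maps $X\dashrightarrow B$ whose
general fiber, after resolution of indeterminacies, is a connected curve, and one takes the
smallest genus that occurs. Her main theorem on this invariant concerns hyper-K\"ahler
manifolds, that is, simply connected manifolds whose holomorphic $2$-forms are the multiples
of a symplectic form. They are assumed to be projective throughout.

\begin{theo}[{\cite[Theorem 1.5]{voisin}}]\label{theovoisin}
Let $X$ be hyper-K\"ahler of dimension $2n\geq 6$. Suppose that
$H^2(X,\mathbb{Q})_{\rm tr}$ has dimension $b_{2,{\rm tr}}\geq5$ and maximal Mumford-Tate
group. Then
$${\rm fibgen}(X)\geq \min\big(n+2,\;2^{\lfloor (b_{2,{\rm tr}}-3)/2\rfloor}\big).$$
\end{theo}

With the same Hodge-theoretic assumptions, Bai \cite{bai} replaced $n+2$ in this minimum by
$n+\lceil(\sqrt{8n-7}-1)/2\rceil$. His argument takes the main steps of \cite{voisin} as input
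and refines the final dimension count. We know of no other proof.

We will prove in Section \ref{secmain} the following statement, which contains Theorem
\ref{theovoisin}.

\begin{theo}\label{theomain}
Every hyper-K\"ahler manifold $X$ of dimension $2n\geq6$ satisfies
${\rm fibgen}(X)\geq n+2$.
\end{theo}

Let us compare the two proofs. Both start from the map
$\sigma_b:T_{B,b}\rightarrow H^0(C,K_C)$ that the symplectic form induces along a general
fiber $C$. The proof in \cite[Section 2.3]{voisin} has three steps.
\begin{enumerate}
\item[(a)] The rank of $\sigma_b$ is at least $n$. This uses the rational connectedness of
$B$, a $2$-form on the Jacobian fibration, and the density of its torsion multisections.
\item[(b)] The Kodaira-Spencer classes coming from ${\rm Ker}\,\sigma_b$ annihilate
${\rm Im}\,\sigma_b$, by the symmetry theorem of Donagi and Markman. Once hyperelliptic fibers
have been ruled out, it follows that in low genus the moduli map has positive dimensional
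fibers.
\item[(c)] Such fibers cannot exist. This is the longest step. It uses the Kuga-Satake
construction through \cite{vgv}, the global invariant cycle theorem, and a descent of the
$2$-form to a subvariety of a relative Albanese variety.
\end{enumerate}
We keep Voisin's statements (a) and (b), and prove each in a few lines on the curve $C$
itself. The main simplification is that (c) is not needed. The dimension count only requires
$C$ to vary in the directions of ${\rm Ker}\,\sigma_b$, and this follows from the vanishing of
the trace of the $2$-form along the Weierstrass divisor (Lemma \ref{lemkey}). The use of
traces of forms goes back to Mumford \cite{mumford}. The only other inputs are the Torelli
theorem for curves and basic deformation theory. The Hodge-theoretic assumptions and the power
of $2$ in Theorem \ref{theovoisin} came from (c), and they disappear with it.

After stating Theorem \ref{theovoisin}, Voisin suggests that $n+2$ could be replaced there by
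$2n-1$. Section \ref{secsharp}, which plays no role in the proof of Theorem \ref{theomain},
confirms this.

\begin{theo}\label{theosharp}
Every hyper-K\"ahler manifold $X$ of dimension $2n$ satisfies ${\rm fibgen}(X)\geq 2n-1$.
\end{theo}

The next example shows that this is optimal for fourfolds, so that Theorem \ref{theomain} does
not extend to $n=2$. It answers the first half of \cite[Question 1.6]{voisin}.

\begin{example}{\rm
Let $S$ be the elliptic $K3$ surface $y^2=x(x^2+\alpha(t)x+\beta(t))$, where $\alpha$ and
$\beta$ are general polynomials of degrees $4$ and $8$. Consider the map
$(t_1,t_2,x_1/x_2):S\times S\dashrightarrow(\mathbb{P}^1)^3$. Its general fiber is a connected
$(\mathbb{Z}/2)^2$-cover of the $x_2$-line, branched at $0$, $\infty$ and four other points,
so it has genus $3$. The exchange of the two factors covers the nontrivial involution
$(t_1,t_2,c)\mapsto(t_2,t_1,1/c)$. Passing to the quotients, we get a fibration of $S^{[2]}$
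with the same general fibers. Thus ${\rm fibgen}(S^{[2]})=3$.}
\end{example}

We do not know the answer to

\begin{question}
Is the bound of Theorem \ref{theosharp} attained for some $n\geq3$?
\end{question}

\section{Fibrations into curves and the trace of the $2$-form}\label{secmain}

\subsection{A trace identity}\label{sectrace}

Let $X$ be a hyper-K\"ahler $2n$-fold, rationally fibered into curves of genus $g$. We
represent the fibration by a morphism $f:Y\rightarrow B$ of smooth projective varieties, with
$Y$ birational to $X$. The symplectic form of $X$ gives a closed, generically nondegenerate
$2$-form $\sigma$ that spans $H^0(Y,\Omega^2_Y)$. A $2$-form pulled back from $B$ is
degenerate everywhere, so
\begin{equation}\label{eqB}
H^0(B,\Omega_B^2)=0.
\end{equation}

Let $b\in B$ be a general point, and put $C=f^{-1}(b)$ and $T=T_{B,b}$. The form $\sigma$ is
nondegenerate at the general point of $C$, and we have an exact sequence
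\begin{equation}\label{eqnormal}
0\rightarrow T_C\rightarrow T_{Y\mid C}\stackrel{df}{\rightarrow}T\otimes\mathcal{O}_C
\rightarrow0.
\end{equation}
Vectors in the kernel of $df$ are called \emph{vertical}. A \emph{lift} of $v\in T$ is a local
section $\tilde v$ of $T_{Y\mid C}$ with $df(\tilde v)=v$.

Let $Z\subset Y$ be a divisor meeting $C$ transversally. For $z\in Z\cap C$ and $v\in T$, we
write $v_z$ for the unique vector in $T_{Z,z}$ that maps to $v$.

\begin{lemm}\label{lemtrace}
For all $u,v\in T$, one has $\sum_{z\in Z\cap C}\sigma(u_z,v_z)=0$.
\end{lemm}

\begin{proof}
Recall the trace construction (see \cite{mumford}, \cite{griffiths}). Given a dominant
generically finite map of smooth projective varieties and a holomorphic form on the source,
the sum of the pull-backs of this form under the local inverse branches extends to a
holomorphic form on the target. Apply this to $\sigma$ on a desingularization of the
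components of $Z$ that dominate $B$. We obtain a holomorphic $2$-form on $B$ whose value on
$(u,v)$ is the sum above. It vanishes by (\ref{eqB}).
\end{proof}

Since $T_C$ has rank $1$, the form $\sigma$ vanishes on pairs of vertical vectors. Following
\cite{voisin}, we can therefore define
$$\sigma_b:T\rightarrow H^0(C,K_C),\qquad \sigma_b(v)(t)=\sigma(t,\tilde v)\quad
\mbox{for $t$ vertical}.$$
We set
$$N={\rm Ker}\,\sigma_b,\quad W={\rm Im}\,\sigma_b,\quad k=\dim N,\quad r=\dim W,$$
so that $k+r=2n-1$ and $r\leq g$. A lift $\tilde u$ of $u\in N$ is orthogonal to the vertical
vectors. Hence
\begin{equation}\label{eqindep}
\mbox{for $u\in N$ and $v\in T$, the function $\sigma(\tilde u,\tilde v)$ does not depend on
the lift $\tilde v$.}
\end{equation}

\begin{lemm}\label{lemrank}
The subbundle $df^{-1}(N\otimes\mathcal{O}_C)$ of $T_{Y\mid C}$ is isotropic for $\sigma$.
Consequently $r\geq n$.
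\end{lemm}

\begin{proof}
Let $u,v\in N$. By (\ref{eqindep}), $\sigma(\tilde u,\tilde v)$ depends on neither lift. It is
thus a holomorphic function on all of $C$, hence a constant. Lemma \ref{lemtrace}, applied to
a general very ample divisor, shows that this constant is $0$. This proves the first
assertion. At a point where $\sigma$ is nondegenerate, it gives $k+1\leq n$, that is,
$r\geq n$.
\end{proof}

\subsection{Proof of Theorem \ref{theomain}}

We assume here that $n\geq2$, so that $g\geq 2$ by Lemma \ref{lemrank}. For $u\in T$, let
$\rho(u)\in H^1(C,T_C)$ be the Kodaira-Spencer class. By Serre duality, it defines a symmetric
bilinear form
$$q_u(\alpha,\beta)=\langle\rho(u),\alpha\beta\rangle=\langle\rho(u)\cdot\alpha,\beta\rangle,
\qquad\alpha,\beta\in H^0(C,K_C).$$
The map $u\mapsto q_u$ is the differential at $b$ of the period map of the family of curves
(see \cite[Chapter 10]{book}).

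\begin{lemm}\label{lemorth}
If $u\in N$, the kernel of $q_u$ contains $W$.
\end{lemm}

\begin{proof}
We may assume $u\neq0$. By (\ref{eqnormal}), the bundle $E=df^{-1}(\mathcal{O}_Cu)$ is an
extension of $\mathcal{O}_C$ by $T_C$, and its class is $\rho(u)$. Let $v\in T$. As $E$ is
orthogonal to the vertical vectors, $\xi\mapsto\sigma(\xi,\tilde v)$ is a globally defined
morphism $E\rightarrow\mathcal{O}_C$. It extends $\sigma_b(v):T_C\rightarrow\mathcal{O}_C$.
The obstruction to such an extension is
$\rho(u)\cdot\sigma_b(v)\in H^1(C,\mathcal{O}_C)$, which is therefore zero.
\end{proof}

The key point is

\begin{lemm}\label{lemkey}
If $u\in N$ is nonzero, then $q_u\neq0$.
\end{lemm}

\begin{proof}
Let $Z\subset Y$ be the reduced divisor swept out by the Weierstrass points of the smooth
fibers. As $b$ is general, $Z$ meets $C$ transversally, at its Weierstrass points, and the
local period map has constant rank near $b$.

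Suppose $q_u=0$. Then $u$ is tangent to a disc $\Delta\subset B$ through $b$ on which the
period map is constant. By the Torelli theorem, the fibers over $\Delta$ are all isomorphic to
$C$. A smooth proper family with isomorphic fibers is locally trivial \cite{fg}, so after
shrinking $\Delta$ we have $f^{-1}(\Delta)\cong C\times\Delta$ over $\Delta$. This product
structure gives a lift $\xi$ of $u$ defined on the whole of $C$. If $z$ is a Weierstrass point
of $C$, then $\{z\}\times\Delta\subset Z$, and thus $\xi(z)=u_z$.

Let $v\in T$. By (\ref{eqindep}), $\sigma(\xi,\tilde v)$ is a holomorphic function on all of
$C$, hence a constant. Its value at each $z\in Z\cap C$ is $\sigma(u_z,v_z)$, so it is $0$ by
Lemma \ref{lemtrace}. The nowhere vanishing section $\xi$ thus lies in the kernel of $\sigma$
at every point of $C$. This is impossible, as $\sigma$ is nondegenerate at the general point
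of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}]
By Lemmas \ref{lemorth} and \ref{lemkey}, the map $u\mapsto q_u$ embeds $N$ into the space of
symmetric bilinear forms on $H^0(C,K_C)/W$. Hence
\begin{equation}\label{eqcount}
k\leq\frac{(g-r)(g-r+1)}{2}.
\end{equation}
Suppose $g\leq n+1$. Since $r\geq n$, the number $g-r$ is $0$ or $1$, and (\ref{eqcount})
reads $k\leq g-r$. We get
\begin{equation}\label{eqend}
2n-1=k+r\leq g\leq n+1,
\end{equation}
which is false for $n\geq3$.
\end{proof}

\begin{rema}{\rm
The count (\ref{eqcount}) is the one made in \cite{bai}. Together with $r\geq n$, it gives
$n-1\leq(g-n)(g-n+1)/2$. We thus recover Bai's bound as well, now for every $X$. Note also
that we only used (\ref{eqB}) and the generic nondegeneracy of $\sigma$.}
\end{rema}

\section{The bound $2n-1$}\label{secsharp}

We keep the notation of Section \ref{sectrace}. Theorem \ref{theosharp} follows from Lemma
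\ref{lemrank} if $n=1$, and from (\ref{eqend}) if $n=2$. We thus assume $n\geq3$, so that
$r\geq3$ and, by Theorem \ref{theomain}, $g\geq5$.

\subsection{Two further applications of the trace}

The first lemma is \cite[Corollary 1.9]{voisin} with its assumptions on $X$ removed. The
deduction is Voisin's. It rests on a special case of a theorem of Alzati and Pirola \cite{ap},
of which we include a proof.

\begin{lemm}\label{lemgon}
The curve $C$ has gonality at least $4$.
\end{lemm}

\begin{proof}
Otherwise the geometric generic fiber of $f$ has a map to $\mathbb{P}^1$ of degree
$d\in\{2,3\}$. This map is unique up to ${\rm Aut}\,\mathbb{P}^1$. Indeed, as $d$ is prime,
two inequivalent ones would send the fiber birationally onto a curve of bidegree $(d,d)$ in
$\mathbb{P}^1\times\mathbb{P}^1$, and this would force $g\leq(d-1)^2\leq4$. By uniqueness, it
descends to a rational map $Y\dashrightarrow P$ of degree $d$ over $B$, where $P$ is smooth
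projective and $P\rightarrow B$ has general fiber $\mathbb{P}^1$.

The algebra of holomorphic forms on $Y$ is generated by $\sigma$ (see \cite{beauville}). For
$1\leq j\leq n$, the contraction of $\sigma^j$ with a general vertical vector is nonzero.
Hence $B$ has no nonzero holomorphic form of positive degree. The same holds for $P$, whose
holomorphic forms come from $B$.

Let $\sigma_1,\ldots,\sigma_d$ be the pull-backs of $\sigma$ under the inverse branches of
$Y\dashrightarrow P$ near a general point of $P$. Taking the trace of $\sigma^j$, we get
$\sigma_1^j+\cdots+\sigma_d^j=0$ for all $j\geq1$. As $2$-forms commute, Newton's identities
show that the elementary symmetric functions of the $\sigma_i$ vanish, whence $\sigma_1^d=0$.
This contradicts $d\leq n$.
\end{proof}

At a point $x\in Y$ where $f$ is smooth and $\sigma$ is nondegenerate, the contraction
$\iota_t\sigma$ with a vertical vector $t\neq0$ spans a line $\gamma(x)$ in
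$\Omega_{B,f(x)}$. This defines a rational map $\gamma$ from $Y$ to the bundle of lines in
$\Omega_B$. Its indeterminacy locus has codimension at least $2$, so it misses $C$. We
identify $W^*$ with the annihilator of $N$ in $T^*$. Then $\gamma$ restricts to the
nonconstant morphism
$$\gamma_C:C\rightarrow\mathbb{P}(W^*)=\mathbb{P}^{r-1}$$
given by the linear system $W$. The following variant of Lemma \ref{lemkey} allows lifts with
poles.

\begin{lemm}\label{lempoles}
Let $\lambda\in T^*$, and let $\xi$ be the rational section of $T_{Y\mid C}$ defined by
$\iota_\xi\sigma=f^*\lambda$. If $df(\xi)$ is a constant vector $u\in T$, then $\lambda=0$,
and hence $u=0$.
\end{lemm}

\begin{proof}
Suppose $\lambda\neq0$. Then $u\neq0$, since otherwise $\xi$ would be vertical and $\gamma_C$
would be constant, equal to $[\lambda]$. The pairs $(u,\lambda)$ as in the statement are cut
out by linear conditions that depend algebraically on $b$, so they form a vector bundle near
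the general point $b$. We can thus extend $u$ and $\lambda$ to a vector field and a $1$-form
on a neighborhood $U$ of $b$, in such a way that the meromorphic vector field $\xi$ on
$f^{-1}(U)$ given by $\iota_\xi\sigma=f^*\lambda$ projects to $u$. As $\sigma$ is closed,
Cartan's formula gives $\mathcal{L}_\xi\sigma=f^*d\lambda$.

Choose a rational vector field $v$ on $B$, regular at $b$, such that $v(b)$ is general in $T$
and $[u,v](b)=0$. The last condition bears on the first derivatives of $v$ at $b$, and it can
be met because $u(b)\neq0$. Let $Z\subset Y$ be the closure of the divisor of points $x$ such
that $\gamma(x)$ annihilates $v$. By Bertini, $Z$ meets $C$ transversally, in a nonempty set
of points where $\sigma$ is nondegenerate. Near such a point $z$, it has equation
$\sigma(t,\tilde v)=0$, where $t$ is a nonvanishing vertical vector field and $\tilde v$ is a
vector field projecting to $v$. We have
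$$\xi\big(\sigma(t,\tilde v)\big)=(f^*d\lambda)(t,\tilde v)+\sigma([\xi,t],\tilde v)
+\sigma(t,[\xi,\tilde v]).$$
The first term is zero because $t$ is vertical. The second vanishes at $z$ because $[\xi,t]$
is vertical and $z\in Z$. The third vanishes at $z$ because $[\xi,\tilde v]$ projects to
$[u,v]$, hence is vertical at $z$.

So $\xi(z)$ is tangent to $Z$, that is, $\xi(z)=u_z$. For any $w\in T$, we get
$\sigma(u_z,w_z)=\lambda(w)$ at every $z\in Z\cap C$. Lemma \ref{lemtrace} now shows that
$\lambda$ vanishes on $T$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theosharp}}

Let $A=\gamma_C^*\mathcal{O}(-1)\subset W^*\otimes\mathcal{O}_C$, and let $Q$ be the quotient
bundle, of rank $r-1$. The map $t\mapsto\iota_t\sigma$ is a nonzero morphism
$T_C\rightarrow A$, so $\det Q=A^{-1}$ is a subsheaf of $K_C$.

\begin{lemm}\label{lemQ}
One has $h^0(C,Q)\geq2n-1$.
\end{lemm}

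\begin{proof}
Let $\tilde u$ be a lift of $u\in N$. By Lemma \ref{lemrank}, $\iota_{\tilde u}\sigma$ is a
local section of $W^*\otimes\mathcal{O}_C$. Modulo $A$ it does not depend on the lift, so it
defines a section $\theta(u)\in H^0(C,Q)$. Each $\lambda\in W^*$ also defines a section
$\bar\lambda$ of $Q$. If $\theta(u)=\bar\lambda$, then near a general point of $C$ we have
$f^*\lambda=\iota_{\tilde u-t}\,\sigma$ with $t$ vertical, and Lemma \ref{lempoles} gives
$\lambda=0$ and $u=0$. Thus $N\oplus W^*$, which has dimension $2n-1$, injects into
$H^0(C,Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theosharp}]
Let $e$ be the degree of $\gamma_C$ onto its image $\Gamma$. The curve $\Gamma$ spans
$\mathbb{P}^{r-1}$, so
$$2g-2\geq\deg A^{-1}=e\deg\Gamma\geq e(r-1)\geq e(n-1).$$
If $e\geq4$, this gives $g\geq2n-1$. If $e\leq3$, the theorem follows from Lemma \ref{lemQ}
and

\begin{claim}
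If $e\leq3$, then $h^0(C,Q)\leq g$.
\end{claim}

To prove the claim, we project from general points of the curve, as Green and Lazarsfeld do in
\cite{gl}. Let $x_1,\ldots,x_{r-2}\in C$ be general, and put $y_i=\gamma_C(x_i)$ and
$D_i=\gamma_C^*y_i$. The divisor $D_i$ has degree $e$ and contains $x_i$. By the general
position theorem \cite[Chapter III, \S1]{acgh}, a general hyperplane meets $\Gamma$
transversally in smooth points, any $r-1$ of which are linearly independent. Hence the $y_i$
are independent, and their span cuts out on $\Gamma$ exactly the reduced divisor $\sum_iy_i$.

A vector of $W^*$ representing $y_i$ gives a section of $Q$ with zero divisor $D_i$. By the
preceding paragraph, the exterior product of these $r-2$ sections has zero divisor exactly
$\sum_iD_i$. They therefore define an exact sequence of vector bundles
$$0\rightarrow\bigoplus_{i=1}^{r-2}\mathcal{O}_C(D_i)\rightarrow Q\rightarrow
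A^{-1}\Big(-\sum_iD_i\Big)\rightarrow0.$$
As $e\leq3$, Lemma \ref{lemgon} gives $h^0(C,\mathcal{O}_C(D_i))=1$. The last term is a
subsheaf of $K_C(-\sum_ix_i)$, whose space of sections has dimension $g-(r-2)$ because the
$x_i$ are general. Thus
$$h^0(C,Q)\leq(r-2)+g-(r-2)=g,$$
which proves the claim and the theorem.
\end{proof}

\end{document}
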